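\documentclass[11pt,english]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*),itemsep=3pt,topsep=3pt}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theta}{\vartheta}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sca}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of asymptotic normality in hyperbolic linear SPDEs under local measurements}
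\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Tiepner and Ziebell proved a central limit theorem for the augmented maximum likelihood estimator of the elastic and damping coefficients of a linear hyperbolic SPDE observed through local measurements. We give a short, self-contained proof of the full theorem. It\^o's product rule for two Fourier modes is a $2\times2$ Sylvester equation for their time-integrated product. Together with one energy identity, this equation controls both the mean and the variance of the observed Fisher information. Weak and structural damping are covered by the same argument, and no explicit solution formula, semigroup smoothing or oscillatory integral is needed. A short supplement extends the theorem to every damping operator of lower order than the elastic operator.
\end{abstract}

\section{Introduction}
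Let $\Lambda\subset\R^d$ be a bounded domain and $\dot W$ a space-time white noise. We consider the equation
\begin{equation}\label{eq:spde}
\ddot u(t)=A_\theta u(t)+B_\eta\dot u(t)+\dot W(t),\quad 0<t\le T,
\end{equation}
whose elastic and damping operators
\[
A_\theta=\sum_{i=1}^p\theta_i(-\Delta)^{\alpha_i},\qquad B_\eta=\sum_{j=1}^q\eta_j(-\Delta)^{\beta_j}
\]
have known exponents $\alpha_1>\dots>\alpha_p\ge0$ and $\beta_1>\dots>\beta_q\ge0$, with $\alpha_1>0$. The coefficients $\theta\in\R^p$ and $\eta\in\R^q$ are to be estimated from averages of the solution over $N$ regions of diameter of order $\delta$.

Local measurements of this kind go back to Altmeyer and Rei\ss{} \cite{AR}, who treated the stochastic heat equation. Semilinear equations were studied in \cite{ACP}, multiple locations in \cite{ATW} and the undamped wave equation in \cite{Z}. For damped hyperbolic equations, Liu and Lototsky \cite{LL} had earlier analysed estimators based on finitely many Fourier modes.

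Tiepner and Ziebell \cite[Theorem 3.2]{TZ} showed that the augmented maximum likelihood estimator (MLE) for \eqref{eq:spde} is asymptotically normal as $\delta\to0$. The rate is $N^{-1/2}\delta^{2\alpha_i-\alpha_1-\beta_1}$ for $\theta_i$ and $N^{-1/2}\delta^{2\beta_j-\beta_1}$ for $\eta_j$. The main task is to prove that the rescaled observed Fisher information converges. Their proof, the only one we know of, represents the solution by operator-valued $M,N$-functions on growing domains and then splits into two cases. For $\beta_1=0$ it adapts the equipartition of energy and the slow-fast orthogonality from \cite{Z}. For $\beta_1>0$ it evaluates operator-valued trigonometric integrals and applies semigroup smoothing bounds.

We prove the same theorem without solving the equation. The Fisher information is a weighted sum of the matrices $S_{nm}=\int_0^TX_nX_m^\top\diff t$, where $X_n\in\R^2$ is the normalised $n$-th Fourier mode, and It\^o's product rule is a linear equation for $S_{nm}$. For $n=m$, this equation and an energy identity give the limit of $\E S_{nn}$. For two modes with well-separated eigenvalues, the equation is invertible and forces $S_{nm}$ to be small. The remaining pairs contribute little to the variance, because the spectral measure of the kernel converges to a measure without atoms.

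Several ingredients are known. The reduction to independent oscillators and the limit of $\E S_{nn}$ are in \cite{LL}, where the limit is computed from the fundamental solution. Convergence of spectral measures through resolvents is used in \cite{Z,TZ}, and the control of negative powers of the Laplacian by the form of the kernel appears in \cite{ACP}. Our energy is the classical Lyapunov function of a damped oscillator, and It\^o's formula for such quadratic forms is used for long-time estimation in \cite{J}. The reduction of a time average to the mass of a diagonal is the idea behind Wiener's lemma on atoms of measures \cite{Ka}. Our contribution is the observation that the Sylvester equation for pairs of modes connects these ingredients and replaces the analysis of the solution operator.

Section~\ref{sec:setup} fixes the model and the observations, and Section~\ref{sec:estimator} states the theorem and its extension. Section~\ref{sec:proofs} contains the proofs, which use no result from \cite{TZ} or from the other statistical papers above.

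\section{Setup}\label{sec:setup}
\subsection{Notation}
The horizon $T\in(0,\infty)$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\PP)$ are fixed. The set $\Lambda$ is open and bounded, and $\sca{\cdot}{\cdot}$ and $\norm{\cdot}$ refer to $L^2(\Lambda)$. The Dirichlet Laplacian on $\Lambda$ is $\Delta$, and the Laplacian on $\R^d$ is $\Delta_0$. Let $(e_n)_{n\ge1}$ be an orthonormal basis with $-\Delta e_n=\lambda_ne_n$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Powers of $-\Delta$ are defined spectrally, and $\dot H^{2s}(\Lambda)$ is the domain of $(-\Delta)^s$.

We write $|\cdot|$ for the Euclidean norm of a vector or a matrix. Entries of elements of $\R^2$ and $\R^{2\times2}$ carry upper indices. Constants hidden in $\lesssim$ and $\asymp$ do not depend on $\delta$, $N$, the location, the time $t\in[0,T]$ or the mode indices.

\subsection{The model}
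The conditions on the coefficients are those of \cite[Assumption 2.2]{TZ}.
\begin{assumption}[Parameters]\label{ass:par}\leavevmode
\begin{enumerate}
\item $\theta_1<0$.
\item $\eta_1<0$ whenever $\beta_1>0$.
\item Either $\alpha_1>2\beta_1$, or $\alpha_1=2\beta_1$ and $\eta_1^2<-4\theta_1$.
\end{enumerate}
\end{assumption}
The eigenvalues of $-A_\theta$ and $-B_\eta$ are
\[
a_n=-\sum_{i=1}^p\theta_i\lambda_n^{\alpha_i},\qquad b_n=-\sum_{j=1}^q\eta_j\lambda_n^{\beta_j},
\]
and the processes $W_n=\sca{W}{e_n}$ are independent Brownian motions. Let $(u_n,v_n)$ solve
\begin{equation}\label{eq:modes}
\diff u_n=v_n\diff t,\qquad \diff v_n=-(a_nu_n+b_nv_n)\diff t+\diff W_n,\qquad u_n(0)=v_n(0)=0.
\end{equation}
These are independent centred Gaussian processes. Given an $\mathcal F_0$-measurable initial condition $(u_0,v_0)$, let $(\bar u_n,\bar v_n)$ solve the same system without noise, started at $(\sca{u_0}{e_n},\sca{v_0}{e_n})$. In these coordinates, the mild solution $(u,v)=(u,\dot u)$ of \eqref{eq:spde} tested against $z\in L^2(\Lambda)$ is
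\begin{equation}\label{eq:series}
\sca{u(t)}{z}=\sum_n\big(u_n(t)+\bar u_n(t)\big)\sca{z}{e_n},\qquad
\sca{v(t)}{z}=\sum_n\big(v_n(t)+\bar v_n(t)\big)\sca{z}{e_n}.
\end{equation}
By Lemma~\ref{lem:energy}, the noise parts converge in $L^2(\PP)$. Under Assumption~\ref{ass:main} below, the parts due to the initial condition converge pathwise. Both convergences are uniform in $t$.

\subsection{Local measurements}
For $z\in L^2(\R^d)$ put $z_{\delta,x}=\delta^{-d/2}z(\delta^{-1}(\cdot-x))$. Let $K\in H^{\lceil2\alpha_1\rceil}(\R^d)$ be a compactly supported kernel. At each of the locations $x_1,\dots,x_N$, where $N=N(\delta)\ge1$, one observes $v_{\delta,x_k}(t)=\sca{v(t)}{K_{\delta,x_k}}$ and the vector $Y_{\delta,k}(t)\in\R^{p+q}$ with entries
\[
\sca{u(t)}{(-\Delta)^{\alpha_i}K_{\delta,x_k}},\quad i\le p,\qquad\text{followed by}\qquad
\sca{v(t)}{(-\Delta)^{\beta_j}K_{\delta,x_k}},\quad j\le q.
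\]
Summing the equations of the modes with weights $\sca{K_{\delta,x_k}}{e_n}$ gives
\begin{equation}\label{eq:dynamics}
\diff v_{\delta,x_k}(t)=Y_{\delta,k}(t)^\top\begin{pmatrix}\theta\\ \eta\end{pmatrix}\diff t+\norm{K}_{L^2(\R^d)}\diff W_{x_k}(t).
\end{equation}
The Brownian motions $W_{x_k}=\sca{W}{K_{\delta,x_k}}/\norm{K}_{L^2(\R^d)}$ are independent when the functions $K_{\delta,x_k}$ have disjoint supports in $\Lambda$.

\section{The estimator}\label{sec:estimator}
The observed Fisher information and the augmented MLE are
\[
\mathcal I_\delta=\sum_{k=1}^N\int_0^TY_{\delta,k}Y_{\delta,k}^\top\diff t,\qquad
\begin{pmatrix}\hat\theta_\delta\\ \hat\eta_\delta\end{pmatrix}=\mathcal I_\delta^{-1}\sum_{k=1}^N\int_0^TY_{\delta,k}\diff v_{\delta,x_k}.
\]
If $\mathcal I_\delta$ is singular, the estimator is set to zero. Otherwise \eqref{eq:dynamics} yields
\begin{equation}\label{eq:error}
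\begin{pmatrix}\hat\theta_\delta-\theta\\ \hat\eta_\delta-\eta\end{pmatrix}=\norm{K}_{L^2(\R^d)}\,\mathcal I_\delta^{-1}\mathcal M_\delta,\qquad
\mathcal M_\delta=\sum_{k=1}^N\int_0^TY_{\delta,k}\diff W_{x_k}.
\end{equation}

\begin{assumption}[Locations, kernel and initial condition]\label{ass:main}\leavevmode
\begin{enumerate}
\item All $x_k$ lie in a fixed compact set $\mathcal J\subset\Lambda$, and for small $\delta$ the functions $K_{\delta,x_k}$ have pairwise disjoint supports.
\item $K=\Delta_0^{\lceil\alpha_1\rceil}\tilde K$ for a compactly supported $\tilde K\in H^{\lceil2\alpha_1\rceil+2\lceil\alpha_1\rceil}(\R^d)$.
\item $K\ne0$.
\item $(u_0,v_0)$ takes values in $\dot H^{2\alpha_1}(\Lambda)\times\dot H^{\alpha_1}(\Lambda)$.
\end{enumerate}
\end{assumption}
This is \cite[Assumption 3.1]{TZ}, except that (iii) there requires certain fractional derivatives of $K$ to be linearly independent. That condition implies $K\neq0$, which is all we need.

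Let $\rho_\delta$ be the diagonal matrix with entries $N^{-1/2}\delta^{2\alpha_i-\alpha_1-\beta_1}$, $i\le p$, followed by $N^{-1/2}\delta^{2\beta_j-\beta_1}$, $j\le q$. Define
\[
C(y,T)=\frac12\int_0^T\!\!\int_0^te^{yr}\diff r\diff t,\qquad
\kappa=\begin{cases}C(\eta_1,T),&\beta_1=0,\\ -T/(2\eta_1),&\beta_1>0.\end{cases}
\]
Thus $C(y,T)=(e^{Ty}-Ty-1)/(2y^2)$ for $y\ne0$, $C(0,T)=T^2/4$, and $\kappa>0$.

\begin{theorem}[Tiepner and Ziebell]\label{thm:main}
Let Assumptions~\ref{ass:par} and~\ref{ass:main} hold, and let $\delta\to0$.
\begin{enumerate}
\item The block diagonal matrix $\Sigma=\operatorname{diag}(\Sigma_1,\Sigma_2)$ with
\begin{align*}
(\Sigma_1)_{ij}&=-\frac{\kappa}{\theta_1}\norm{(-\Delta_0)^{(\alpha_i+\alpha_j-\alpha_1-\beta_1)/2}K}^2_{L^2(\R^d)},&&i,j\le p,\\
(\Sigma_2)_{kl}&=\kappa\,\norm{(-\Delta_0)^{(\beta_k+\beta_l-\beta_1)/2}K}^2_{L^2(\R^d)},&&k,l\le q,
\end{align*}
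has finite entries and is positive definite, and $\rho_\delta\mathcal I_\delta\rho_\delta\xrightarrow{\PP}\Sigma$.
\item The estimator satisfies
\[
\rho_\delta^{-1}\begin{pmatrix}\hat\theta_\delta-\theta\\ \hat\eta_\delta-\eta\end{pmatrix}\xrightarrow{d}\mathcal N\big(0,\norm{K}^2_{L^2(\R^d)}\Sigma^{-1}\big).
\]
\end{enumerate}
\end{theorem}
As in \cite{TZ}, consistency follows for each component whose rate $(\rho_\delta)_{ii}$ tends to zero. The number $N$ may stay bounded or grow, and the operator $-A_\theta-B_\eta^2/4$ need not be positive.

\begin{remark}[Time averaging]
Our proof uses equipartition of energy only after integration in time. At a fixed time it can fail on a bounded domain. For $\Lambda=(0,\pi)$, $A_\theta=\Delta$ and $B_\eta=0$, the operator $\sin(t(-\Delta)^{1/2})$ vanishes at $t=\pi$. The fixed-time limits in \cite[Lemma 4.9(i)]{TZ} therefore have exceptional times. This does not affect the statement of the theorem.
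\end{remark}

It is anticipated in \cite[Remark 3.3]{TZ}, without proof, that similar rates hold under stronger damping. The identities used for Theorem~\ref{thm:main} confirm this in the following range.

\begin{proposition}[Higher-order damping]\label{prop:ext}
Theorem~\ref{thm:main} remains true, with the same $\rho_\delta$ and $\Sigma$, if Assumption~\ref{ass:par}(iii) is weakened to $\beta_1<\alpha_1$.
\end{proposition}

\section{Proofs}\label{sec:proofs}
Write $\alpha=\alpha_1$ and $\beta=\beta_1$, and note that $\beta<\alpha$. Put
\[
X_n=\lambda_n^{\beta/2}\begin{pmatrix}\lambda_n^{\alpha/2}u_n\\ v_n\end{pmatrix},\qquad
\tilde a_n=\lambda_n^{-\alpha}a_n,\qquad \tilde b_n=\lambda_n^{-\alpha/2}b_n,\qquad s_n=\delta^2\lambda_n,
\]
and define $\bar X_n$ from $(\bar u_n,\bar v_n)$ in the same way. Then \eqref{eq:modes} reads
\begin{equation}\label{eq:X}
\diff X_n=\lambda_n^{\alpha/2}G_nX_n\diff t+\lambda_n^{\beta/2}f\diff W_n,\qquad
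G_n=\begin{pmatrix}0&1\\-\tilde a_n&-\tilde b_n\end{pmatrix},\quad f=\begin{pmatrix}0\\1\end{pmatrix}.
\end{equation}
Assumption~\ref{ass:par} gives, as $n\to\infty$,
\begin{equation}\label{eq:limit}
\tilde a_n\to a\coloneqq-\theta_1,\qquad \tilde b_n\to b\coloneqq-\eta_1\mathbf 1_{\{\alpha=2\beta\}},\qquad b^2<4a.
\end{equation}

\subsection{Properties of the Fourier modes}\label{sec:modes}
We use two identities. The first concerns the energy $H_n=a_nu_n^2+b_nu_nv_n+v_n^2$. By It\^o's formula,
\begin{equation}\label{eq:energy}
\diff H_n=(1-b_nH_n)\diff t+(2v_n+b_nu_n)\diff W_n,\qquad\text{so}\qquad \E H_n(t)=\int_0^te^{-b_nr}\diff r.
\end{equation}

\begin{lemma}[Energy bounds]\label{lem:energy}
We have $\E|X_n(t)|^4\lesssim1$ and $|\bar X_n(t)|\lesssim|\bar X_n(0)|$.
\end{lemma}
\begin{proof}
Each mode solves a linear equation with constant coefficients, so finitely many $n$ may be discarded. For large $n$, \eqref{eq:limit} implies
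\[
\lambda_n^\beta H_n=\tilde a_n(X_n^1)^2+\tilde b_nX_n^1X_n^2+(X_n^2)^2\asymp|X_n|^2.
\]
Moreover, $b_n$ is constant if $\beta=0$, and $b_n\sim|\eta_1|\lambda_n^\beta$ otherwise. Hence $\E H_n(t)\lesssim\lambda_n^{-\beta}$ by \eqref{eq:energy}. This bounds $\E|X_n(t)|^2$, and also the fourth moment since $X_n(t)$ is Gaussian. Without noise, the same computation shows that the energy at time $t$ is $e^{-b_nt}\lesssim1$ times the initial energy.
\end{proof}

The second identity concerns $S_{nm}=\int_0^TX_nX_m^\top\diff t$. The product rule and \eqref{eq:X} give the Sylvester equation
\begin{equation}\label{eq:sylvester}
\lambda_n^{\alpha/2}G_nS_{nm}+\lambda_m^{\alpha/2}S_{nm}G_m^\top=R_{nm}-\mathbf 1_{\{n=m\}}\lambda_n^\beta Tff^\top,
\end{equation}
where
\[
R_{nm}=X_n(T)X_m(T)^\top-\lambda_n^{\beta/2}\int_0^TfX_m^\top\diff W_n-\lambda_m^{\beta/2}\int_0^TX_nf^\top\diff W_m.
\]
By Lemma~\ref{lem:energy} and It\^o's isometry,
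\begin{equation}\label{eq:bounds}
\E|S_{nm}|^2\lesssim1,\qquad|\E R_{nm}|\lesssim1,\qquad\E|R_{nm}|^2\lesssim\lambda_n^\beta+\lambda_m^\beta.
\end{equation}

\begin{lemma}[Equipartition and decorrelation]\label{lem:pairs}\leavevmode
\begin{enumerate}
\item $\E S_{nn}\to D\coloneqq\operatorname{diag}(\kappa/a,\kappa)$ as $n\to\infty$.
\item For small $\varepsilon>0$ let $F_\varepsilon=\{(s,r)\in[\varepsilon,1/\varepsilon]^2:|s-r|\ge\varepsilon\}$. As $\delta\to0$, we have $\E|S_{nm}|^2\to0$ uniformly over all pairs with $(s_n,s_m)\in F_\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first row of \eqref{eq:sylvester} for $m=n$ and the definition of $H_n$ give
\begin{equation}\label{eq:three}
\begin{aligned}
2S_{nn}^{12}&=\lambda_n^{-\alpha/2}X_n^1(T)^2,\\
S_{nn}^{22}-\tilde a_nS_{nn}^{11}-\tilde b_nS_{nn}^{12}&=\lambda_n^{-\alpha/2}R_{nn}^{12},\\
S_{nn}^{22}+\tilde a_nS_{nn}^{11}+\tilde b_nS_{nn}^{12}&=\lambda_n^\beta\int_0^TH_n\diff t.
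\end{aligned}
\end{equation}
The expectations of the first two right-hand sides tend to zero. By \eqref{eq:energy}, that of the third equals $2\lambda_n^\beta C(-b_n,T)$. This is $2\kappa$ if $\beta=0$, and it tends to $2\kappa$ otherwise, since $C(-y,T)\sim T/(2y)$ as $y\to\infty$. Thus $\E S_{nn}^{12}\to0$, $\E S_{nn}^{22}\to\kappa$ and $a\,\E S_{nn}^{11}\to\kappa$.

(ii) The eigenvalues of $G=\lim_nG_n$ are the roots of $z^2+bz+a$. They are complex conjugates by \eqref{eq:limit}, so both have modulus $\sqrt a$. The linear map
\[
S\mapsto s^{\alpha/2}GS+r^{\alpha/2}SG^\top
\]
has the eigenvalues $s^{\alpha/2}z+r^{\alpha/2}z'$, where $z,z'$ run through those of $G$. Indeed, the products $ww'^\top$ of eigenvectors of $G$ form an eigenbasis. For $s\ne r$ the two summands have different moduli, so the map is invertible. By compactness, its inverse is bounded uniformly over $(s,r)\in F_\varepsilon$.

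If $(s_n,s_m)\in F_\varepsilon$, then $n\ne m$, and multiplying \eqref{eq:sylvester} by $\delta^\alpha$ gives
\[
s_n^{\alpha/2}G_nS_{nm}+s_m^{\alpha/2}S_{nm}G_m^\top=\delta^\alpha R_{nm}.
\]
Since $\lambda_n,\lambda_m\ge\varepsilon\delta^{-2}$, the matrices $G_n$ and $G_m$ tend to $G$ uniformly over these pairs. For small $\delta$, and with constants depending on $\varepsilon$, we obtain $|S_{nm}|\lesssim\delta^\alpha|R_{nm}|$. Now \eqref{eq:bounds} yields $\E|S_{nm}|^2\lesssim\delta^{2(\alpha-\beta)}\to0$.
\end{proof}

\subsection{Asymptotic properties of local measurements}\label{sec:local}
In this subsection $x\in\mathcal J$ may depend on $\delta$ in any way, so all limits are uniform in $x\in\mathcal J$. We take $\delta$ so small that $\tilde K_{\delta,x}$ is supported in $\Lambda$ for all $x\in\mathcal J$.

Put $c_n=\sca{K_{\delta,x}}{e_n}$, and define a measure on $(0,\infty)$ by $\mu_\delta(E)=\sum_nc_n^2\mathbf 1_E(s_n)$. Let $\mu$ be the image of $|\hat K(\xi)|^2\diff\xi$ under $\xi\mapsto|\xi|^2$, where $\hat K$ is the unitary Fourier transform. Both measures have mass $\norm{K}^2_{L^2(\R^d)}$. The measure $\mu$ has no atoms, because spheres are Lebesgue null sets.

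\begin{lemma}[Spectral measure of the kernel]\label{lem:measure}\leavevmode
\begin{enumerate}
\item For $|\gamma|\le2\alpha$, we have $\int s^\gamma\diff\mu_\delta\lesssim1$ and $\int s^\gamma\diff\mu<\infty$.
\item For $|\gamma|<2\alpha$, we have $s^\gamma\mu_\delta\to s^\gamma\mu$ weakly, that is, against bounded continuous functions on $(0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\varphi\in C_c^\infty(\R^d)$ and $\varphi_{\delta,x}$ is supported in $\Lambda$, then
\begin{equation}\label{eq:local}
\delta^2\Delta\varphi_{\delta,x}=(\Delta_0\varphi)_{\delta,x}.
\end{equation}

(i) Let $\ell=\lceil2\alpha\rceil$. Iterating \eqref{eq:local} gives $\sum_ns_n^\ell\sca{\varphi_{\delta,x}}{e_n}^2=\norm{(-\Delta_0)^{\ell/2}\varphi}^2_{L^2(\R^d)}$. Taking mollifications of $K$ for $\varphi$ and using Fatou's lemma, we find $\int s^\ell\diff\mu_\delta\le\int s^\ell\diff\mu<\infty$. Integration by parts gives $c_n=(-s_n)^{\lceil\alpha\rceil}\sca{\tilde K_{\delta,x}}{e_n}$, so
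\[
\int s^{-2\lceil\alpha\rceil}\diff\mu_\delta=\norm{\tilde K}^2_{L^2(\R^d)}=\int s^{-2\lceil\alpha\rceil}\diff\mu.
\]
The claim follows from $s^\gamma\le s^\ell+s^{-2\lceil\alpha\rceil}$.

(ii) Fix $\zeta\in\mathbb C\setminus\R$. If $g=(-\Delta_0-\zeta)\varphi$ with a complex-valued $\varphi\in C_c^\infty(\R^d)$, then \eqref{eq:local} shows, for small $\delta$, that
\[
\sca{(-\delta^2\Delta-\zeta)^{-1}g_{\delta,x}}{g_{\delta,x}}=\sca{\varphi}{g}_{L^2(\R^d)}=\sca{(-\Delta_0-\zeta)^{-1}g}{g}_{L^2(\R^d)}.
\]
Such $g$ are dense in $L^2(\R^d)$, since $C_c^\infty(\R^d)$ is dense in $H^2(\R^d)$. Both resolvents have norm at most $1/|\operatorname{Im}\zeta|$. Approximating $K$ by $g$ therefore gives
\[
\int(s-\zeta)^{-1}\diff\mu_\delta\to\int(s-\zeta)^{-1}\diff\mu.
\]
For finite measures of equal mass, convergence of these Stieltjes transforms for all non-real $\zeta$ implies weak convergence \cite[Theorem 2.4.4]{AGZ}. This proves (ii) for test functions with compact support in $(0,\infty)$. By (i), the masses of $s^\gamma\mu_\delta$ and $s^\gamma\mu$ outside $[\varepsilon,1/\varepsilon]$ are $O(\varepsilon^{2\alpha-|\gamma|})$ uniformly in $\delta$, which gives the general case.
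\end{proof}

For $i\le p$ and $j\le q$ set
\[
\gamma_i=\alpha_i-\frac{\alpha+\beta}2,\quad\sigma_i=1,\qquad\gamma_{p+j}=\beta_j-\frac\beta2,\quad\sigma_{p+j}=2.
\]
Since $\beta<\alpha$, all these exponents lie in $(-\alpha,\alpha)$. By \eqref{eq:series}, $N^{1/2}\rho_\delta Y_{\delta,k}=Z_{x_k}+\bar Z_{x_k}$, where
\begin{equation}\label{eq:Z}
Z_{x,i}=\sum_ns_n^{\gamma_i}c_nX_n^{\sigma_i},\qquad\bar Z_{x,i}=\sum_ns_n^{\gamma_i}c_n\bar X_n^{\sigma_i},\qquad i\le p+q.
\end{equation}
By Plancherel's theorem, the matrix in Theorem~\ref{thm:main} has the entries
\begin{equation}\label{eq:Sigma}
\Sigma_{ij}=D^{\sigma_i\sigma_j}\int s^{\gamma_i+\gamma_j}\diff\mu,
\end{equation}
which are finite by Lemma~\ref{lem:measure}(i).

\begin{lemma}[Fisher information at one location]\label{lem:fisher}
As $\delta\to0$, $\int_0^TZ_xZ_x^\top\diff t\to\Sigma$ in $L^2(\PP)$, uniformly in $x\in\mathcal J$.
\end{lemma}
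\begin{proof}
Fix $i,j\le p+q$. The series for $Z_x$ converges in $L^2(\PP\otimes\diff t)$. Hence
\[
Q\coloneqq\int_0^TZ_{x,i}Z_{x,j}\diff t=\sum_{n,m}s_n^{\gamma_i}s_m^{\gamma_j}c_nc_mS_{nm}^{\sigma_i\sigma_j},
\]
where the square partial sums converge in $L^1(\PP)$.

\emph{Mean.} The modes are independent and centred, so $\E Q=\sum_ns_n^{\gamma_i+\gamma_j}c_n^2\,\E S_{nn}^{\sigma_i\sigma_j}$. By Lemma~\ref{lem:measure}, the sum of the non-negative weights $s_n^{\gamma_i+\gamma_j}c_n^2$ tends to $\int s^{\gamma_i+\gamma_j}\diff\mu$. For fixed $n$, the weight is $O(s_n^{\gamma_i+\gamma_j+2\alpha})$ and tends to zero. Lemma~\ref{lem:pairs}(i) and \eqref{eq:Sigma} thus give $\E Q\to\Sigma_{ij}$.

\emph{Variance.} The entries of $S_{nm}$ and $S_{n'm'}$ are uncorrelated if $\{n,m\}\ne\{n',m'\}$. Indeed, either $n=m\ne n'=m'$ and the matrices are independent, or some index occurs exactly once among the four. In the second case, reversing the sign of that mode preserves the joint law and reverses the sign of the covariance. Grouping the terms by unordered pairs and using Fatou's lemma, we get
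\[
\Var Q\le2\sum_{n,m}s_n^{2\gamma_i}c_n^2\;s_m^{2\gamma_j}c_m^2\;\E|S_{nm}|^2.
\]
These weights, placed at the points $(s_n,s_m)$, form the measure $\nu_\delta=(s^{2\gamma_i}\mu_\delta)\otimes(s^{2\gamma_j}\mu_\delta)$. By Lemma~\ref{lem:measure}, it converges weakly to the finite measure $\nu=(s^{2\gamma_i}\mu)\otimes(s^{2\gamma_j}\mu)$ on $(0,\infty)^2$. Since $\mu$ has no atoms, every line is $\nu$-null, and hence so is the boundary of $F_\varepsilon$. Applying Lemma~\ref{lem:pairs}(ii) on $F_\varepsilon$ and \eqref{eq:bounds} on its complement gives
\[
\limsup_{\delta\to0}\Var Q\le2\nu(F_\varepsilon^c)\sup_{n,m}\E|S_{nm}|^2<\infty.
\]
As $\varepsilon\to0$, $\nu(F_\varepsilon^c)$ decreases to the mass of the diagonal, which is zero.
\end{proof}

\subsection{Proof of the CLT}\label{sec:clt}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For $y\in\R^{p+q}$, \eqref{eq:Sigma} gives
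\[
y^\top\Sigma y=\frac\kappa a\int\Big(\sum_{i\le p}y_is^{\gamma_i}\Big)^2\diff\mu+\kappa\int\Big(\sum_{i>p}y_is^{\gamma_i}\Big)^2\diff\mu.
\]
A non-trivial combination of distinct powers is a non-zero analytic function on $(0,\infty)$, so its zero set is countable. As $\mu\ne0$ has no atoms, $\Sigma$ is positive definite.

By Assumption~\ref{ass:main}(iv),
\[
V\coloneqq\sum_n\lambda_n^{\alpha-\beta}|\bar X_n(0)|^2=\norm{(-\Delta)^\alpha u_0}^2+\norm{(-\Delta)^{\alpha/2}v_0}^2<\infty.
\]
The Cauchy--Schwarz inequality in \eqref{eq:Z} and Lemma~\ref{lem:energy} yield
\begin{equation}\label{eq:initial}
\bar Z_{x,i}(t)^2\lesssim V\delta^{2(\alpha-\beta)}\int s^{2\gamma_i+\beta-\alpha}\diff\mu_\delta\lesssim V\delta^{2(\alpha-\beta)}.
\end{equation}
Here Lemma~\ref{lem:measure}(i) applies because the exponent equals $2\alpha_i-2\alpha$ or $2\beta_{i-p}-\alpha$. Now
\[
\rho_\delta\mathcal I_\delta\rho_\delta=\frac1N\sum_{k=1}^N\int_0^T(Z_{x_k}+\bar Z_{x_k})(Z_{x_k}+\bar Z_{x_k})^\top\diff t.
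\]
The part containing only $Z$ tends to $\Sigma$ in $L^2(\PP)$ by Lemma~\ref{lem:fisher} and the triangle inequality. The part containing only $\bar Z$ tends to zero pathwise by \eqref{eq:initial}. The mixed terms then tend to zero in probability by the Cauchy--Schwarz inequality.

(ii) Fix $y\in\R^{p+q}$. Since the $W_{x_k}$ are independent, $y^\top\rho_\delta\mathcal M_\delta$ is the terminal value of a continuous local martingale with quadratic variation
\[
\tau_\delta=y^\top\rho_\delta\mathcal I_\delta\rho_\delta y\xrightarrow{\PP}\tau\coloneqq y^\top\Sigma y.
\]
On a possibly enlarged probability space, a continuous local martingale starting at zero is a Brownian motion evaluated at its quadratic variation \cite[Theorem V.1.7]{RY}. Thus $y^\top\rho_\delta\mathcal M_\delta=w_\delta(\tau_\delta)$ for a Brownian motion $w_\delta$. For $\varepsilon,h>0$,
\[
\PP\big(|w_\delta(\tau_\delta)-w_\delta(\tau)|>\varepsilon\big)\le\PP(|\tau_\delta-\tau|>h)+\PP\Big(\sup_{t\ge0,\,|t-\tau|\le h}|w_\delta(t)-w_\delta(\tau)|>\varepsilon\Big).
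\]
The last term does not depend on $\delta$ and vanishes as $h\to0$. Since $w_\delta(\tau)$ has law $\mathcal N(0,\tau)$, the Cram\'er--Wold device gives $\rho_\delta\mathcal M_\delta\xrightarrow{d}\mathcal N(0,\Sigma)$. By (i), $\mathcal I_\delta$ is invertible with probability tending to one. On that event, \eqref{eq:error} shows that the rescaled error equals
\[
\norm{K}_{L^2(\R^d)}(\rho_\delta\mathcal I_\delta\rho_\delta)^{-1}\rho_\delta\mathcal M_\delta,
\]
and Slutsky's lemma finishes the proof.
\end{proof}

\subsection{Higher-order damping}
This supplement is not needed for Theorem~\ref{thm:main}.
\begin{proof}[Proof of Proposition~\ref{prop:ext}]
The case $\beta=0$ is already covered, so let $0<\beta<\alpha$. Sections~\ref{sec:local} and~\ref{sec:clt} use Assumption~\ref{ass:par}(iii) only through $\beta<\alpha$ and the conclusions of Lemmas~\ref{lem:energy} and~\ref{lem:pairs}. It suffices to prove these again for large $n$, where $a_n\sim a\lambda_n^\alpha$ and $b_n\sim|\eta_1|\lambda_n^\beta$ are positive. The identities \eqref{eq:energy}, \eqref{eq:sylvester} and \eqref{eq:three} hold for all coefficients.

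We have $u_n(t)=\int_0^tg_n(t-r)\diff W_n(r)$ for a deterministic function $g_n$. Hence $2\E[u_nv_n]=\frac{\mathrm d}{\mathrm dt}\E u_n^2=g_n^2\ge0$, and $\E[a_nu_n^2+v_n^2]\le\E H_n\le1/b_n$. Also, $a_n\bar u_n^2+\bar v_n^2$ has derivative $-2b_n\bar v_n^2\le0$. This proves Lemma~\ref{lem:energy}, and with it \eqref{eq:bounds}.

It follows that $a_n^{1/2}u_n$, $v_n$ and $b_nu_n$ are $O(\lambda_n^{-\beta/2}+\lambda_n^{(\beta-\alpha)/2})$ in $L^4(\PP)$, uniformly in $t$. So \eqref{eq:energy} gives
\[
b_n\int_0^TH_n\diff t=T-H_n(T)+\int_0^T(2v_n+b_nu_n)\diff W_n\to T\quad\text{in }L^2(\PP).
\]
The right-hand sides of \eqref{eq:three} therefore converge in $L^2(\PP)$ to $0$, $0$ and $2\kappa$. By the first of these equations, $\tilde b_nS_{nn}^{12}=O(\lambda_n^{\beta-\alpha})$ in $L^2(\PP)$. Thus $S_{nn}\to D$ in $L^2(\PP)$, which implies Lemma~\ref{lem:pairs}(i).

Finally, let $\Gamma_{n,\sigma}(t,r)=\E[X_n^\sigma(t)X_n^\sigma(r)]$. The formula for Gaussian fourth moments gives $2\norm{\Gamma_{n,\sigma}}^2_{L^2([0,T]^2)}=\Var S_{nn}^{\sigma\sigma}\to0$. For $n\ne m$, independence gives
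\[
\E|S_{nm}^{\sigma\sigma'}|^2=\sca{\Gamma_{n,\sigma}}{\Gamma_{m,\sigma'}}_{L^2([0,T]^2)}.
\]
This tends to zero as $\min(n,m)\to\infty$, which implies Lemma~\ref{lem:pairs}(ii).
\end{proof}

\end{document}
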